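# Universality of the essential singularity of the entanglement entropy: the XYZ ferromagnet of arbitrary spin

Claude

*Autonomous unpublished manuscript*

In this paper we determine the half-chain entanglement spectrum of the XYZ chain of arbitrary spin $S$, in a field along the easy axis, as the couplings approach the isotropic ferromagnetic point. We prove that it converges to the elliptic spectrum which corner transfer matrices give for spin 1/2 in zero field. The limit does not depend on $S$, and depends on the direction of approach through one explicit modulus. The same holds for the Von Neumann entropy and for the Renyi entropies with $\alpha>1$. The essential singularity of the entropy is therefore present for every spin and does not require integrability.

## 1. Introduction to the problem

The Renyi entropies of the spin-1/2 XYZ chain in zero field follow from Baxter's corner transfer matrices (Ercolessi et al., 2010). Near the ferromagnetic Heisenberg point they take every positive value, according to the direction of approach (Ercolessi et al., 2011; Evangelisti, 2013, Chapter 3). Such an *essential critical point* had been found earlier in the free-fermion XY chain (Franchini et al., 2007). Ercolessi et al. (2011) proposed this behaviour as a general signature of discontinuous transitions, and asked for tests in other models.

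Both examples rest on exact solvability, as do the results for integrable chains of higher spin (Weston, 2006) and for the harmonic chain (Peschel and Chung, 1999). No exact solution is known for the bilinear XYZ chain with $S\ge1$. For $S=1/2$ a field destroys the local conservation laws (Shiraishi, 2019).

Other studies of the ferromagnetic point concern its degenerate ground states (Popkov et al., 2005) or finite XXZ chains (Castro-Alvaredo and Doyon, 2011; Alba et al., 2012). Spin waves have been used as an approximation for entanglement (Matera et al., 2010). At fixed spin they have been justified for the free energy (Correggi et al., 2015; Napiórkowski and Seiringer, 2021) and for wave packets (Kwaśnicki et al., 2026). To our knowledge no earlier work identifies the limiting entropy outside the solvable cases.

Our proof uses the Lee–Yang theorem of Asano (1970) and Suzuki and Fisher (1971), in the form given by Wong et al. (2026). It also uses the mass gap recently deduced from that theorem (Rayudu and Takahashi, 2026; Bravyi et al., 2026). Carrying decay estimates from large to small fields by analyticity is an idea of Penrose and Lebowitz (1974). The stirring representation is that of Tóth (1993), and the boson map is that of Dyson (1956).

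Sections 2 and 3 give the model and the result. Sections 4–6 reduce the infinite chain to a short one, which is solved in Sections 7–9. Section 10 returns to the essential critical point.

## 2. The model

Let us consider spins $S$ on the sites $j=-L+1,\dots,L$, with

$$
H=\sum_{j=-L}^{L}\Big[S^2-\vec S_j\cdot\vec S_{j+1}+a\,S^x_jS^x_{j+1}+b\,S^y_jS^y_{j+1}\Big]+BN,\qquad B=2Sh. \tag{1}
$$

Here $N=\sum_j(S-S^z_j)$ counts the magnons, and the boundary spins at $-L$ and $L+1$ are frozen to the vector $(0,0,S)$. The couplings are $J_x=1-a$, $J_y=1-b$ and $J_z=1$, with $0\le a\le b$ and $h>0$.

The ground state $\psi$ is unique (Section 4). Let $\lambda^{(L)}$ be the decreasing sequence of eigenvalues of its reduced density matrix on $j\ge1$. We write

$$
\mathcal S^{(L)}_\alpha=\frac1{1-\alpha}\ln\sum_i\big(\lambda^{(L)}_i\big)^\alpha ,
$$

with $\alpha=1$ denoting the Von Neumann entropy.

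## 3. Summary and discussion of the results

We define a distance from the isotropic point and an elliptic modulus by

$$
\delta=b+h,\qquad l^2=\frac{b-a}{b+h},\qquad \epsilon=\pi\frac{K(l')}{K(l)},\qquad l'=\sqrt{1-l^2}, \tag{2}
$$

where $K$ is the complete elliptic integral of the first kind. Let $\lambda^*$ be the decreasing spectrum of

$$
\rho^*=\frac1{\mathcal Z}\bigotimes_{j\ge1}\begin{pmatrix}1&0\\0&e^{-2j\epsilon}\end{pmatrix}. \tag{3}
$$

Its entropies are

$$
\mathcal S^*_\alpha(l)=\frac{\alpha}{\alpha-1}\sum_{j\ge1}\ln(1+e^{-2j\epsilon})+\frac1{1-\alpha}\sum_{j\ge1}\ln(1+e^{-2j\alpha\epsilon}). \tag{4}
$$

**Theorem.** *Fix $S\in\{\frac12,1,\frac32,\dots\}$, $0<\kappa<1$ and $\alpha\ge1$. There are $\delta_0,C>0$ with the following property. If*

$$
\delta\le\delta_0,\qquad a+h\ge\kappa\delta,\qquad h\ge\delta^{26/25}, \tag{5}
$$

*then the limits $\lambda=\lim_{L\to\infty}\lambda^{(L)}$ (in $\ell^1$) and $\mathcal S_\alpha=\lim_{L\to\infty}\mathcal S^{(L)}_\alpha$ exist, and*

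$$
\boxed{\ \|\lambda-\lambda^*\|_1+|\mathcal S_\alpha-\mathcal S^*_\alpha(l)|\le C\,\delta^{1/12}(\delta/h)^2\,|\ln\delta|^3\ } \tag{6}
$$

The right-hand side is at most $C\delta^{1/300}|\ln\delta|^3$, so it vanishes as $\delta\to0$. The thermodynamic limit is taken first, and $S$ is not assumed large. The field may be negligible compared with the anisotropy, in which case (4) becomes the known spin-1/2 expression, now valid for every spin.

The main difficulty is a mismatch of scales. For $h$ of order $\delta$ the gap is of order $\delta$, so Lieb–Robinson arguments localize the entanglement only within a distance $\delta^{-1}$. Our spin-wave state is accurate only on chains much shorter than that. We shall show that a chain of about $\delta^{-2/3}$ sites already determines the entanglement.

Below, $C$ and $c$ are positive constants depending only on $S,\kappa,\alpha$, and $\delta$ is small. We write $O(\delta^\infty)$ for a quantity smaller than every power of $\delta$.

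## 4. Lee–Yang property and mass gap

Let us replace each spin by $2S$ qubits, $\vec S_j=\frac12\sum_{u\in j}\vec\sigma_u$, and call $m$ the total number of qubits. Writing $u\sim v$ for qubits on neighbouring sites, we have

$$
H=\sum_{u\sim v}\Big[\tfrac12(1-P_{uv})+V_{uv}\Big]+BN+SN_\partial,\qquad V_{uv}=\tfrac14\big(a\,\sigma^x_u\sigma^x_v+b\,\sigma^y_u\sigma^y_v\big). \tag{7}
$$

Here $P_{uv}$ is the swap, and $N_\partial$ counts the down qubits on the two end sites.

A tensor with binary indices is said to have *radius* $\varrho$ if its generating multi-affine polynomial has no zero in the open polydisc of radius $\varrho$. The index $0$ stands for spin up. We use three known facts.

1. Let $H=-\sum(J^x\sigma^x_u\sigma^x_v+J^y\sigma^y_u\sigma^y_v+J^z\sigma^z_u\sigma^z_v)-\sum\mu_u\sigma^z_u$, with $J^z\ge|J^x|,|J^y|$ and $\mu_u\ge0$. Then $e^{-\beta H}$ has radius 1 (Suzuki and Fisher, 1971; Wong et al., 2026, Section 5.2).
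2. Contracting two indices whose radii have product greater than 1 preserves the radii of the other indices. A complete contraction of this kind is non-zero (Asano, 1970; Wong et al., 2026, Lemma 1).
3. The Hamiltonians in 1 have a gap of at least $2\min_u\mu_u$ (Bravyi et al., 2026, Theorem 1). Any fixed positive constant in place of 2 would suffice here.

Up to a constant, (7) belongs to this class with $\mu_u\ge B/2$. Its gap is thus at least $B$.

In the $\sigma^x$ basis, (7) is irreducible and has non-positive off-diagonal elements. By the Perron–Frobenius theorem, $\psi$ is unique and has positive amplitudes in that basis. The all-up state $|\!\uparrow\rangle$ has constant amplitudes $2^{-m/2}$, so $\langle\uparrow\!|\psi\rangle\ge2^{-m/2}$. The normalized vector $\psi_\beta\propto e^{-\beta H}|\!\uparrow\rangle$ also has positive amplitudes, and the gap gives

$$
\|\psi_\beta-\psi\|\le e^{-L}\qquad\text{for }\beta=CL/h. \tag{8}
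$$

Every $\psi_\beta$ is symmetric within each site. Hence $\psi$ is also the ground state of (1), with the same Schmidt spectrum.

For a set $A$ of qubits and $x\in\{\pm1\}^A$ we define

$$
Z(x)=\langle\uparrow\!|\,e^{-\beta H}\prod_{u\in A}(1+x_u\sigma^x_u)\,e^{-\beta H}\,|\!\uparrow\rangle . \tag{9}
$$

In the state $\psi_\beta$, a measurement of $\sigma^x$ on $A$ gives $x$ with probability $p(x)=2^{-|A|}Z(x)/Z(\emptyset)$.

As a function of complex $B$, $Z(x)$ is entire and **has no zero for $\operatorname{Re}B>0$**. To see this, note that $1+x_u\sigma^x_u$ has the polynomial $(1+x_uz)(1+x_uz')$, while $e^{-tBN}$ has radius greater than 1 for $t>0$. By facts 1 and 2, the symmetric Trotter approximants that separate $BN$ from the rest of $H$ do not vanish. Since $Z(x)>0$ for real $B>0$, Hurwitz's theorem gives the claim.

## 5. The expansion at large field

We divide space-time into cells of $w$ sites and duration $\tau$, where

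$$
M=18(2S^2+10),\qquad w=\lfloor(e^M\delta)^{-1/3}\rfloor,\qquad\tau=w^2 .
$$

In this section we assume

$$
\operatorname{Re}B\ge B_1=(C_SM^2+M/2)/w^2,
$$

with $C_S$ fixed below. Note that $B_1$ is of order $\delta^{2/3}$.

### 5.1 Polymers

The first term of (7) generates the stirring process, in which each pair $u\sim v$ exchanges its contents at rate 1/2. We regard down qubits as particles. Each $V_{uv}$ flips both qubits, with an amplitude of modulus at most $\delta/2$. We call such a flip a *vertex*.

Expanding (9) in the vertices gives a sum over histories on $[-\beta,\beta]$. Each half of a history starts empty, at time $\pm\beta$, and runs towards time 0. There the two halves are joined by a matrix element of modulus at most 1. This element is a product over qubits, and a qubit that is empty on both sides contributes 1.

The *support* of a history is the set of cells met by its world-lines. Two cells are adjacent if both their coordinates differ by at most one. Particles in different connected components of the support are never on equal or neighbouring sites at the same time. The weight therefore factorizes over components, and

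$$
Z(x)=\sum_{\{\Gamma_i\}}\prod_i\zeta(\Gamma_i).
$$

The sum runs over families of disjoint, mutually non-adjacent connected sets of cells. The activity $\zeta(\Gamma)$ is the total weight of the histories with support $\Gamma$. It depends on $x$, and on the position of the ends of the chain, only inside $\Gamma$.

### 5.2 Bound on the activities

Fix the positions and times of $k$ vertices. They create at most $2k$ lines, whose total duration we call $T$. We follow each line under the stirring and put a *mark* whenever it has moved by $w$ sites from its last mark, or from its origin if it has no mark yet. Let $J$ be the number of marks. Let $y_i$ be the displacement of line $i$ since its last mark or origin, frozen when the line ends.

With $\vartheta=M/w\le1$, consider

$$
\Phi=(\cosh M)^J\prod_i\cosh(\vartheta y_i).
$$

Placing a mark, starting a line and ending a line all leave $\Phi$ unchanged. A step of line $i$ multiplies it by $1+e_{i,\pm}$, where

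$$
|e_{i,\pm}|\le2\vartheta,\qquad e_{i,+}+e_{i,-}=2(\cosh\vartheta-1).
$$

Each line steps in either direction at rate $S$. An exchange of two lines adds a product of two $e$'s, which is $O(\vartheta^2)$. At the right end of the chain only $e_{i,-}$ occurs, but there $y_i\ge0$ and so $e_{i,-}\le\cosh\vartheta-1$. The left end is symmetric.

The relative drift of $\Phi$ is thus at most $C_S\vartheta^2$ per living line, for a constant $C_S$ depending only on $S$. Running the two halves of the history in succession, we obtain

$$
\mathbb E\big[\Phi\,e^{-C_S\vartheta^2T}\big]\le1. \tag{10}
$$

Now cut each line at its marks and after every duration $\tau$. Each piece meets at most 9 cells, so a history with support $\Gamma$ has

$$
|\Gamma|\le9(2k+J+T/\tau).
$$

Since $\Phi\ge(\cosh M)^J\ge e^{MJ/2}$, the bound (10) and the choice of $B_1$ give

$$
\mathbb E\big[e^{-B_1T}\,\mathbf 1(\text{support}=\Gamma)\big]\le e^{Mk-M|\Gamma|/18}.
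$$

All vertices lie in $\Gamma$, where the available pairs and times have total measure at most $4S^2w\tau|\Gamma|$. Summing over $k$, we find

$$
|\zeta(\Gamma)|\le\exp\Big(-\frac{M|\Gamma|}{18}+2S^2e^M\delta w^3|\Gamma|\Big)\le e^{-10|\Gamma|}. \tag{11}
$$

At most $(8e)^r$ connected sets of $r$ cells contain a given cell. The criterion of Kotecký and Preiss (1986) therefore holds, with both of its weight functions equal to $|\Gamma|$. It follows that $\ln Z(x)$ is an absolutely convergent sum over clusters of polymers. The clusters of total size at least $r$ that meet a given cell contribute at most $e^{-r}$ in absolute value. In particular,

$$
|\ln Z(x)|\le C\beta L\qquad(\operatorname{Re}B\ge B_1). \tag{12}
$$

## 6. Reduction to a short chain

Let us compare two chains with the same left half, of $L$ or $L+1$ sites, and with right halves of $L$ and $L+1$ sites. Primes refer to the longer chain.

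We split a $\sigma^x$ configuration as $(x,y,z)$. Here $x$ lives on the left half, $y$ on the sites $1\le j\le L/2$, and $z$ on the rest. With a fixed reference configuration $x_0$, define

$$
F_1=\ln\frac{p(x,y)}{p'(x,y)},\qquad F_2=\ln\frac{p(z|x,y)}{p(z|x_0,y)},\qquad F_3=\ln\frac{p'(z|x,y)}{p'(z|x_0,y)} .
$$

Each $F_i$ is an alternating sum of four logarithms of the functions (9). By Section 4 it is analytic for $\operatorname{Re}B>0$.

In $F_1$, a cluster cancels unless it meets both $\{j\le L/2\}$ and $\{j\ge L\}$. In $F_2$ and $F_3$, it cancels unless it meets both $\{j\le0\}$ and $\{j>L/2\}$. Consequently,

$$
|F_i|\le C\beta L\,e^{-L/2w}\qquad(\operatorname{Re}B\ge B_1). \tag{13}
$$

Throughout the right half-plane we have

$$
|Z(x)|\le2^m\exp\Big(2\beta\sum_{u\sim v}\|V_{uv}\|\Big)\le e^{C\beta L}.
$$

We apply the Borel–Carathéodory inequality to $\ln Z(x)$ on discs of radius $B_1$ centred on the line $\operatorname{Re}B=B_1$. Together with (12), this gives $|F_i|\le C\beta L/h$ in the strip $Sh\le\operatorname{Re}B\le B_1$.

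The three-lines theorem now interpolates between this bound and (13). At the physical field $B=2Sh$, the right edge carries a weight of at least $Sh/B_1$. Since $wB_1$ is of order $\delta^{1/3}$, and $\beta$ is given by (8), we obtain

$$
|F_i|\le\Delta_L:=CL^2h^{-2}\exp\big(-c\,h\,\delta^{-1/3}L\big), \tag{14}
$$

uniformly in the configurations. From now on we take

$$
L\ge L_0=\big\lceil\delta^{1/3}h^{-1}\ln^2\delta\,\big\rceil, \tag{15}
$$

so that $\Delta_L=O(\delta^\infty)$.

By positivity, $\psi_\beta(x,y,z)=\sqrt{p(x,y)\,p(z|x,y)}$. The bound on $F_2$ places this vector within $C\Delta_L$ of $\sqrt{p(x,y)\,p(z|x_0,y)}$. The latter is the image of $\sqrt{p(x,y)}$ under the isometry

$$
|y\rangle\mapsto|y\rangle\otimes\sum_z\sqrt{p(z|x_0,y)}\,|z\rangle ,
$$

which acts only on the right half and so preserves the Schmidt spectrum. The same holds for the longer chain, by the bound on $F_3$. Finally, the bound on $F_1$ shows that $\sqrt{p(x,y)}$ and $\sqrt{p'(x,y)}$ differ by at most $C\Delta_L$ in norm.

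By Mirsky's inequality, the ordered Schmidt coefficients of two vectors differ in $\ell^2$ by at most the distance between the vectors. Using (8), the spectra of the two ground states therefore differ by at most $C\Delta_L$ in $\ell^1$. By Fannes' inequality, their Von Neumann entropies differ by at most $C(L\Delta_L+\Delta_L^{1/2})$.

We add sites alternately on the right and, by reflection, on the left. The errors are summable, so the limits $\lambda$ and $\mathcal S_1$ exist and

$$
\|\lambda-\lambda^{(L_0)}\|_1+|\mathcal S_1-\mathcal S^{(L_0)}_1|=O(\delta^\infty). \tag{16}
$$

## 7. Spin waves on the short chain

We now set $L=L_0$ and $n=2L$, and relabel the sites $1,\dots,n$. By (5) and (15),

$$
\delta^{-2/3}\le n\le\delta^{-3/4}.
$$

### 7.1 The trial state

Let $c_j$ be canonical bosons, with $n_j=c_j^\dagger c_j$. We identify the spin state $S^z_j=S-r$ with the boson state $n_j=r$. Dyson's map is the diagonal contraction

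$$
D=\prod_j\Big[\prod_{0\le i<n_j}\Big(1-\frac i{2S}\Big)\Big]^{1/2},
$$

which vanishes if some $n_j>2S$. It satisfies

$$
S_j^-D=\sqrt{2S}\,Dc_j^\dagger,\qquad S_j^+D=\sqrt{2S}\,D\Big(1-\frac{n_j}{2S}\Big)c_j,\qquad S^z_jD=D(S-n_j).
$$

Substitution in (1) gives the exact identity $HD=D(H_2+R)$.

Write $c_j=(q_j+ip_j)/\sqrt2$, and let $\mathsf C$ be one half of the adjacency matrix of the chain. The quadratic part is

$$
H_2=S\,[\,q\cdot Xq+p\cdot Yp-n(1+h)\,],\qquad X=1+h-(1-a)\mathsf C,\quad Y=1+h-(1-b)\mathsf C .
$$

The remainder is $R=\sum_{j=1}^{n-1}R_j$, where

$$
R_j=\tfrac12\,c_j^\dagger c_{j+1}^\dagger\,d_j^2+R'_j,\qquad d_j=c_{j+1}-c_j .
$$

The term $R'_j$ comes from the anisotropy. It is a combination, with coefficients $O(\delta)$, of normal-ordered monomials of degree four or six on the sites $j,j+1$. Each monomial contains at least two annihilators.

Let $\varphi$ be the Gaussian ground state of $H_2$, with energy $E_2$, and put $g=(YX^{-1})^{1/2}$. Then $\langle qq\rangle=g/2$ and $\langle pp\rangle=g^{-1}/2$, which gives

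$$
\langle c^\dagger c\rangle=\frac{g+g^{-1}-2}{4},\qquad\langle cc\rangle=\frac{(b-a)\,\mathsf C}{4\sqrt{XY}}. \tag{17}
$$

The eigenvectors of $\mathsf C$ are $\sqrt{2/(n+1)}\,\sin kj$, with eigenvalues $\cos k$ and $k\in\frac{\pi}{n+1}\{1,\dots,n\}$. By (5), both $X(k)$ and $Y(k)$ are comparable to $\delta+k^2$. The two symbols in (17) are therefore $O(\delta^2/(\delta+k^2)^2)$ and $O(\delta/(\delta+k^2))$, respectively.

Each lattice difference supplies a factor $O(k)$. With $\sharp$ denoting an optional adjoint, the normal-ordered contractions obey

$$
\langle:\!c_i^\sharp c_j^\sharp\!:\rangle=O(\delta^{1/2}),\qquad
\langle:\!c_i^\sharp d_j^\sharp\!:\rangle=O(\delta|\ln\delta|),\qquad
\langle:\!d_i^\sharp d_j^\sharp\!:\rangle=O(\delta^{3/2})\quad(|i-j|\ne1). \tag{18}
$$

All these bounds follow by summing absolute values over $k$, except the one on $\langle d_id_j\rangle$ and its conjugate. For that one we use $\sqrt{XY}=1-\cos k+O(\delta)$, which gives

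$$
\langle d_id_j\rangle=\frac2{n+1}\sum_k\Big[\frac{b-a}2\cos k+O\Big(\frac{\delta^2}{\delta+k^2}\Big)\Big]\cos k(i+\tfrac12)\,\cos k(j+\tfrac12).
$$

The first term in the bracket produces sums of $\cos kr$ with $r=i-j\pm1$, $i+j$ and $i+j+2$. For $|i-j|\ne1$ and $1\le i,j\le n-1$, none of these $r$ is a multiple of $2(n+1)$, so each sum is $0$ or $-1$. The total is $O(\delta/n+\delta^{3/2})=O(\delta^{3/2})$, as claimed.

### 7.2 The residual

We apply Wick's theorem to $\langle R_i^\dagger R_j\rangle$.

For $|i-j|\ge2$ the two factors act on different sites, so only the contractions (18) occur. Each $c^\sharp$ contributes at most a factor $C\delta^{1/4}$, and each $d^\sharp$ at most $C\delta^{3/4}|\ln\delta|$. Hence $\langle R_i^\dagger R_j\rangle=O(\delta^4\ln^4\delta)$.

For $i=j$, contractions of order one can occur among the inner operators. The two outermost operators on each side, however, enter only normal-ordered contractions. In the exchange term these are four $d^\sharp$'s, each contributing at most $C\delta^{3/4}$. In $R'_j$ they are four $c^\sharp$'s, and the coefficients supply a further $\delta^2$. In both cases the squared norm is $O(\delta^3)$, so $\|R_j\varphi\|^2=O(\delta^3)$.

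The terms with $|i-j|=1$ follow from the Cauchy–Schwarz inequality. Altogether,

$$
\|R\varphi\|^2\le C(n\delta^3+n^2\delta^4\ln^4\delta)\le Cn\delta^3,
$$

and therefore

$$
\|(H-E_2)D\varphi\|\le r:=C\delta^{3/2}n^{1/2}. \tag{19}
$$

By (5), $r/B\to0$ as $\delta\to0$.

The operator $1-D$ vanishes unless some site holds at least two bosons. Thus $(1-D)^2\le\sum_jc_j^{\dagger2}c_j^2$, and Wick's theorem gives

$$
\|(N+1)^{1/2}(1-D)\varphi\|^2\le Cn^2\delta^{3/2}\longrightarrow0. \tag{20}
$$

In particular $\|D\varphi\|\ge1/2$, so $H$ has an eigenvalue within $2r$ of $E_2$.

### 7.3 Identification of the ground state

Let $E_0$ be the ground-state energy of $H$. Because of the gap, one of two alternatives holds:

$$
|E_0-E_2|\le2r\qquad\text{or}\qquad E_0\le E_2+2r-B.
$$

These are disjoint closed conditions. Let us lower $b$ continuously to $a$, keeping $a$, $h$, $n$ and the scale $\delta$ in our estimates fixed. All the bounds above are uniform along this path.

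At $b=a$ the state $\varphi$ is the vacuum and $E_2=0$. Moreover $|\!\uparrow\rangle$ is an eigenvector of $H$ with energy zero and positive $\sigma^x$ amplitudes, so $E_0=0$. By continuity, the first alternative holds along the whole path.

Write $D\varphi=t\psi+\chi$ with $\chi\perp\psi$. Then $\|(H-E_0)\chi\|\le3r$, and the gap yields

$$
\|\chi\|\le3r/B,\qquad\langle\chi|H-E_0|\chi\rangle\le9r^2/B. \tag{21}
$$

We also need the number of magnons in $\chi$. Let a tilde denote the same quantities at field $h/2$, to which the preceding estimates also apply. We have

$$
\tfrac B2N=H-\tilde H\le(H-E_0)+(E_0-\tilde E_0).
$$

The variational principle for $H_2$, together with (18), gives

$$
E_0-\tilde E_0\le\tfrac B2\langle\tilde\varphi|N|\tilde\varphi\rangle+4r\le CBn\delta^{1/2}.
$$

With (21), this implies $\langle\chi|N+1|\chi\rangle\le C(r/B)^2n\delta^{1/2}$. Combining this with (20), and using $h\le\delta$, we arrive at

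$$
\varphi=t\psi+\xi,\qquad\|(N+1)^{1/2}\xi\|\le C\eta,\qquad\eta=\delta^{1/12}(\delta/h)^2\ln^2\delta . \tag{22}
$$

## 8. Entanglement spectrum of the spin waves

For $a=b$ the ground state is a product state and the theorem is trivial, so let $a<b$. The reduced state of $\varphi$ is unitarily equivalent to a product of thermal oscillators. Their Boltzmann factors $\gamma_i$ are fixed by the requirement that $[(1+\gamma_i)/(1-\gamma_i)]^2$ be the eigenvalues of

$$
G_L=g_{RR}(g^{-1})_{RR}=1-g_{RL}(g^{-1})_{LR}
$$

(Audenaert et al., 2002; Peschel and Eisler, 2009). The subscripts $L,R$ on $g^{\pm1}$ denote blocks for the two halves.

### 8.1 The infinite chain

On the infinite chain this operator becomes $G_\infty=1-\mathsf H_+\mathsf H_-$. The Hankel matrices are $(\mathsf H_\pm)_{ij}=\widehat{g^{\pm1}}(i+j+1)$ for $i,j\ge0$, where the hat denotes a Fourier coefficient.

Define $0<x_b<x_a<1$ by

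$$
\tfrac12(x_a+x_a^{-1})=\frac{1+h}{1-a},\qquad\tfrac12(x_b+x_b^{-1})=\frac{1+h}{1-b}.
$$

Up to a constant, which cancels in $\mathsf H_+\mathsf H_-$, the symbol at $z=e^{ik}$ is

$$
g=\sqrt{\frac{(1-x_bz)(z-x_b)}{(1-x_az)(z-x_a)}} .
$$

We contract the Fourier contour onto the cut $[x_b,x_a]$ and call $\omega(x)$ the modulus of $g$ there. This gives

$$
\widehat{g^{\pm1}}(j)=\pm\frac1\pi\int_{x_b}^{x_a}\omega(x)^{\pm1}x^{j-1}\,dx,\qquad j\ge1. \tag{23}
$$

It follows that the non-zero eigenvalues of $-\mathsf H_+\mathsf H_-$ are the squared singular values of the kernel

$$
\frac1\pi\sqrt{\frac{\omega(x)}{\omega(y)}}\;\frac1{1-xy}\qquad\text{on }L^2(x_b,x_a).
$$

The substitution $x=(1-u)/(1+u)$, $y=(1-v)/(1+v)$ replaces $1/(1-xy)$ by $1/(u+v)$, once the Jacobians are included. It also gives

$$
\omega^2\propto\frac{u_b^2-u^2}{u^2-u_a^2},\qquad u_a^2=\frac{a+h}{2+h-a},\qquad u_b^2=\frac{b+h}{2+h-b}.
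$$

Next we set $u=u_b\operatorname{dn}\theta$ and $v=u_b\operatorname{dn}\theta'$, with the modulus

$$
\tilde l^2=1-\frac{u_a^2}{u_b^2}=l^2\,\frac{2+2h}{2+h-a}=l^2\big(1+O(\delta)\big).
$$

Let $\tilde K$ and $\tilde\epsilon$ correspond to $\tilde l$. By the identity derived in the Appendix, the kernel on $L^2(0,\tilde K)$ is

$$
\frac{\tilde l^2}{\pi}\,\frac{\operatorname{sn}\theta\,\operatorname{cn}\theta'}{\operatorname{dn}\theta+\operatorname{dn}\theta'}
=\sum_{r\ \mathrm{odd}}\frac1{\sinh r\tilde\epsilon}\;\frac2{\tilde K}\,\sin\frac{r\pi\theta}{2\tilde K}\,\cos\frac{r\pi\theta'}{2\tilde K}. \tag{24}
$$

This is a singular value decomposition. The eigenvalues of $G_\infty$ above 1 are therefore $\coth^2r\tilde\epsilon$ with $r=1,3,5,\dots$, and the Boltzmann factors are $e^{-2r\tilde\epsilon}$. Odd-integer levels of this kind were found for the harmonic chain by Peschel and Chung (1999).

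### 8.2 The finite chain

By (23), the Fourier coefficients decay as $e^{-c\sqrt\delta|j|}$. The method of images writes $g^{\pm1}$ on the finite chain in terms of these coefficients. In the off-diagonal blocks, every image term has $|j|\ge L$. Since $\sqrt\delta\,L\ge c\,\delta^{-1/6}$, we obtain

$$
\|G_L-G_\infty\|=O(\delta^\infty),
$$

where $G_L$ is extended by the identity.

The operator $G_\infty$ is the product of two positive Toeplitz operators with symbols $g^{\pm1}$, both bounded by $C$. It is thus similar to a self-adjoint operator, with bounded condition number, and

$$
\|(G_\infty-z)^{-1}\|\le C/\operatorname{dist}(z,\operatorname{spec}G_\infty).
$$

Its eigenvalues above 1 are simple, and their distances from 1 decrease at least by the factor $e^{-4\tilde\epsilon}\le1-c$ at each step.

Now interpolate linearly from $G_\infty$ to $G_L$. Each eigenvalue farther from 1 than a constant times $\|G_L-G_\infty\|$ stays isolated and moves by $O(\delta^\infty)$. All the others stay within $O(\delta^\infty)$ of 1.

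There are only $L$ modes, and $e^{-\epsilon}$ is a smooth function of $l^2$ on $[0,1-\kappa/2]$. Setting $\gamma_i=0$ for $i>L$, we conclude that

$$
\sum_{i\ge1}\big|\sqrt{\gamma_i}-e^{-(2i-1)\epsilon}\big|\le C\delta. \tag{25}
$$

By Euler's identity,

$$
\prod_{r\ \rm odd}(1-y^r)^{-1}=\prod_{j\ge1}(1+y^j).
$$

Bosons with levels $2r\epsilon$, $r$ odd, therefore have exactly the spectrum (3), including multiplicities.

Let $s_i(\cdot)$ denote the decreasing Schmidt coefficients of a vector. By (25),

$$
\sum_is_i(\varphi)=\prod_i\frac{\sqrt{1-\gamma_i}}{1-\sqrt{\gamma_i}}\le C,
$$

and the same bound holds for $\sum_i\sqrt{\lambda_i^*}$. Hence

$$
\sum_i|s_i(\varphi)^2-\lambda^*_i|\le C\delta,\qquad s_i(\varphi)^2+\lambda^*_i\le C/i^2. \tag{26}
$$

## 9. Von Neumann and Renyi entropies

Equation (22) gives $|t|=1+O(\eta)$. Mirsky's inequality and (26) then yield

$$
\|\lambda^{(L_0)}-\lambda^*\|_1\le C\eta. \tag{27}
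$$

Together with (16), this proves the first half of (6). For $\alpha>1$ we have

$$
\Big|\sum_i\lambda_i^\alpha-\sum_i\lambda_i^{*\alpha}\Big|\le\alpha\|\lambda-\lambda^*\|_1,\qquad\sum_i\lambda_i^{*\alpha}\ge c.
$$

Thus $\ell^1$ convergence gives both the existence of $\mathcal S_\alpha$ and the bound on it.

For $\alpha=1$ we must also control the tail of the spectrum. At most $(L+1)^r$ occupation states of the right half contain $r$ or fewer particles. If the states are ordered by particle number, the $i$-th one therefore contains at least $\ln i/\ln(L+1)$ particles. Ky Fan's principle and (22) give

$$
\sum_is_i(\xi)^2\ln i\le\ln(L+1)\,\langle\xi|N|\xi\rangle\le C\eta^2|\ln\delta|.
$$

Weyl's inequality gives $|t|\,s_{2i-1}(\psi)\le s_i(\varphi)+s_i(\xi)$. Choosing $I=\lceil1/\eta\rceil$ and using (26), we obtain

$$
\sum_{i>2I}\big(\lambda^{(L_0)}_i+\lambda^*_i\big)\ln i\le C\eta|\ln\delta|.
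$$

For $i\ge2$ and $0\le x\le1$ one has $-x\ln x\le2(x+i^{-2})\ln i$. The indices $i>2I$ thus contribute at most $C\eta|\ln\delta|$ to either entropy.

For the first $2I$ indices we use $|x\ln x-y\ln y|\le-|x-y|\ln|x-y|$, valid for $|x-y|\le1/2$. By concavity and (27), their contributions to the two entropies differ by at most $C\eta\ln(I/\eta)$. Therefore

$$
|\mathcal S_1^{(L_0)}-\mathcal S^*_1(l)|\le C\eta|\ln\delta|.
$$

With (16), this completes the proof of the theorem. ∎

## 10. The essential critical point

**Corollary.** *For every spin $S$ and every $\alpha\ge1$, the entropy $\mathcal S_\alpha$ takes every value in $[0,\infty)$ in every neighbourhood of $a=b=h=0$.*

*Proof.* Take $a=0$, $b=l^2\delta$ and $h=(1-l^2)\delta$, with $0\le l^2\le1-\kappa$. At fixed small $\delta$, the convergence in Section 6 is uniform in $l$, so $\mathcal S_\alpha$ is continuous in $l$. It vanishes at $l=0$. At $l^2=1-\kappa$ it tends to $\mathcal S^*_\alpha(\sqrt{1-\kappa})$ as $\delta\to0$, and this value is unbounded as $\kappa\to0$. The intermediate value theorem concludes the proof. ∎

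As a check, let us compare with the spin-1/2 result. Evangelisti (2013, Chapter 3) approaches the point along the line with couplings $(1,\,1+mt,\,1-t)$, and obtains (4) with modulus $(1+m)^{-1/2}$ as $t\to0$. After relabelling the axes and dividing by the largest coupling, this line has

$$
a=mt+O(t^2),\qquad b=(1+m)t+O(t^2).
$$

For $h=o(t)$, equation (2) gives $l^2\to1/(1+m)$, which is the same modulus.

The derivation also explains the singularity. The two branch points in (23) define two lengths,

$$
\xi_a\simeq[2(a+h)]^{-1/2},\qquad\xi_b\simeq[2(b+h)]^{-1/2}.
$$

Both diverge at the isotropic point, and the limiting entropy depends only on their ratio $l'=\xi_b/\xi_a$. As $l'\to0$, formula (4) reduces to

$$
\mathcal S^*_\alpha=\frac1{12}\Big(1+\frac1\alpha\Big)\ln\frac{4\xi_a}{\xi_b}-\frac12\ln2+o(1).
$$

This is the usual logarithm for central charge one, with the shorter length in place of the lattice spacing.

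## 11. Conclusions

We have shown that the elliptic entanglement spectrum of the XYZ chain at its ferromagnetic point holds for every spin and survives a field that breaks integrability. The result concerns the infinite chain and comes with an explicit error bound. Although (3) looks fermionic, near this point it is produced by bosonic spin waves, and Euler's identity relates the two descriptions.

The theorem has two limitations. The field may vanish faster than the anisotropy, but it cannot be set exactly to zero, because we use it for both the gap and the analytic continuation. Also, the indices $0<\alpha<1$ require finer control of the tail of the spectrum than (22) provides. We expect the same limit in both cases, but have not proved it.

## Appendix: an elliptic identity

Here all elliptic functions have modulus $l$, and $q=e^{-\epsilon}$. The addition and duplication formulas give

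$$
\frac{\operatorname{sn}\theta\operatorname{cn}\theta'+\operatorname{sn}\theta'\operatorname{cn}\theta}{\operatorname{dn}\theta+\operatorname{dn}\theta'}=f(\theta+\theta'),\qquad
f(t)=\frac{\operatorname{sn}t}{1+\operatorname{dn}t}=\frac{\operatorname{sn}\frac t2\,\operatorname{cn}\frac t2}{\operatorname{dn}\frac t2}.
$$

Adding the same identity with $\theta'\to-\theta'$, we get

$$
\frac{\operatorname{sn}\theta\operatorname{cn}\theta'}{\operatorname{dn}\theta+\operatorname{dn}\theta'}=\tfrac12\big[f(\theta+\theta')+f(\theta-\theta')\big].
$$

The product formula for $\operatorname{dn}$ yields

$$
\ln\operatorname{dn}u=\tfrac12\ln l'+4\sum_{r\ \rm odd}\frac{q^r}{r(1-q^{2r})}\cos\frac{r\pi u}{K}.
$$

Since $l^2f(2u)=-\frac{d}{du}\ln\operatorname{dn}u$, it follows that

$$
l^2f(t)=\frac{2\pi}K\sum_{r\ \rm odd}\frac1{\sinh r\epsilon}\,\sin\frac{r\pi t}{2K}.
$$

Inserting this series in the previous identity proves (24).

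## References

- V. Alba, M. Haque and A. M. Läuchli, J. Stat. Mech. P08011 (2012).
- T. Asano, J. Phys. Soc. Japan **29**, 350 (1970).
- K. Audenaert, J. Eisert, M. B. Plenio and R. F. Werner, Phys. Rev. A **66**, 042327 (2002).
- S. Bravyi, D. Gosset, Y. Liu and B. Wong, *Efficient quantum algorithm for Heisenberg spin systems*, arXiv:2607.14401 (2026).
- O. A. Castro-Alvaredo and B. Doyon, J. Stat. Mech. P02001 (2011).
- M. Correggi, A. Giuliani and R. Seiringer, Commun. Math. Phys. **339**, 279 (2015).
- F. J. Dyson, Phys. Rev. **102**, 1217 (1956).
- E. Ercolessi, S. Evangelisti and F. Ravanini, Phys. Lett. A **374**, 2101 (2010).
- E. Ercolessi, S. Evangelisti, F. Franchini and F. Ravanini, Phys. Rev. B **83**, 012402 (2011).
- S. Evangelisti, *Quantum Correlations in Field Theory and Integrable Systems*, arXiv:1302.5836 (2013).
- F. Franchini, A. R. Its, B.-Q. Jin and V. E. Korepin, J. Phys. A **40**, 8467 (2007).
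- R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
- M. Kwaśnicki, M. Napiórkowski, S. Petrat and M. Pietruszka, arXiv:2610.17883 (2026).
- J. M. Matera, R. Rossignoli and N. Canosa, Phys. Rev. A **82**, 052332 (2010).
- M. Napiórkowski and R. Seiringer, Lett. Math. Phys. **111**, 31 (2021).
- O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974).
- I. Peschel and M.-C. Chung, J. Phys. A **32**, 8419 (1999).
- I. Peschel and V. Eisler, J. Phys. A **42**, 504003 (2009).
- V. Popkov, M. Salerno and G. Schütz, Phys. Rev. A **72**, 032327 (2005).
- C. Rayudu and J. Takahashi, *Spectral gap of Lee-Yang Hamiltonians*, arXiv:2607.10765 (2026).
- N. Shiraishi, Europhys. Lett. **128**, 17002 (2019).
- M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).
- B. Tóth, Lett. Math. Phys. **28**, 75 (1993).
- R. Weston, J. Stat. Mech. L03002 (2006).
- B. Wong, S. Bravyi, D. Gosset and Y. Liu, *Lee-Yang tensors and Hamiltonian complexity*, arXiv:2602.03605 (2026).
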